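# Modifications of the Ito–Narita–Bogoyavlensky Lattices of the Two Highest Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discrete substitutions into the Bogoyavlensky lattice of an arbitrary order $m\ge2$. We prove that their order is at most $2m+1$, and that this bound is sharp. For every $m$ we classify the substitutions of orders $2m$ and $2m+1$. For $m=2$ we obtain explicit lists of all modifications of the fourth and fifth levels, which completes the classification begun by Garifullin and Yamilov. Exceptional equations occur at the two highest levels only for $m=2,3$.

## 1 Introduction

This paper concerns the lattice
$$\dot u=u\sum_{j=1}^m(u_j-u_{-j}),\qquad m\ge2, \tag{1.1}$$
where $u_j=T^ju$ and $T$ is the shift of the discrete variable. For $m=2$ it is the Ito–Narita–Bogoyavlensky (INB) equation [2, 8, 10]. An autonomous equation $\dot v=f(v_m,\dots,v_{-m})$ is a *modification of level $k$* if it is mapped into (1.1) by a substitution
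$$u=g(v_k,\dots,v_1,v),\qquad \frac{\partial g}{\partial v_k}\,\frac{\partial g}{\partial v}\ne0. \tag{1.2}$$

For $m=2$, Garifullin and Yamilov [5] proved that $k\le5$ and listed the modifications of levels 1, 2 and 3. They left levels 4 and 5 open. For general $m$, examples are known from [11, 12, 13].

Substitutions were related to homogeneous spaces by Drinfeld and Sokolov [3]. Igonin [6] reduced their classification for scalar evolution PDEs to homogeneous spaces of the Wahlquist–Estabrook algebra. Berkeley and Igonin [1] constructed lattice substitutions from a given Lax pair in a similar way, but did not prove that all substitutions arise so. We follow this line of ideas. Starting from (1.2) alone, we derive an action of a Borel subalgebra of affine $\mathfrak{sl}_{m+1}$, and then determine which homogeneous spaces occur.

Section 2 proves the bound $k\le2m+1$ (Theorem 1). Section 3 classifies levels $2m$ and $2m+1$ for all $m$ (Theorem 2). Section 4 gives the explicit lists for $m=2$ (Theorem 3). Two examples are discussed in Section 5.

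## 2 General theory and the bound on the order

All functions are complex analytic, possibly multivalued, and are considered near a generic sequence $(v_n)$. Generic sequences, including the shifts of a given one, are assumed to be connected by analytic continuation. We put $N=m+1$ and write $D$ for the time derivative.

Two substitutions are *equivalent* if they are related by a point transformation $\tilde v_n=\vartheta_n(v_n)$. We also allow the scaling $u\to\eta u$, $t\to t/\eta$.

The function $g$ determines $f$ up to a term $\varphi$ such that $\sum_j\varphi_j\,\partial g/\partial v_j=0$. Differentiation with respect to the extreme variables shows that $\varphi=\varphi(v)$. We omit these point symmetry terms from all lists.

### 2.1 Vector fields attached to a substitution

By (1.2) there are unique vector fields $E_n^\pm$ in the variables $v_j$ such that
$$E_n^\pm u_p=\delta_{np}u_n,\qquad E_n^+v_j=0\ \ (j<n+k),\qquad E_n^-v_j=0\ \ (j>n).$$
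Put
$$X_n=E_n^+-E_n^-,\qquad C_{l,n}=[E_l^+,E_n^-],\qquad S_n=X_n+\dots+X_{n+m}.$$

Call a field *vertical* if it kills all $u_p$. A vertical field that kills $k$ consecutive $v_j$ is zero. Hence fields $E$ of the same sign commute. By triangularity, any $k$ consecutive $X_n$ form a basis of the vertical fields.

The field $C_{l,n}$ is vertical and kills $v_j$ for $n<j<l+k$. So it vanishes for $l>n$, and otherwise lies in the pointwise span of $X_l,\dots,X_n$.

We have
$$[E_n^\pm,D]=u_n\sum_{j=1}^m(E^\pm_{n-j}-E^\pm_{n+j}), \tag{2.1}$$
because both sides agree on all $u_p$ and on a half-line of the $v_j$. The Jacobi identity gives
$$[C_{l,n},D]=\sum_{j=1}^m\Big(u_l(C_{l-j,n}-C_{l+j,n})+u_n(C_{l,n-j}-C_{l,n+j})\Big)-\delta_{ln}u_n(S_{n-m}-S_n). \tag{2.2}$$

A vertical field commutes with all $E_n^\pm$ exactly when it has the form $\sum\zeta^{(j)}(v_j)\partial/\partial v_j$. We call such fields *point symmetries*. Their Lie algebra $\mathfrak a$ is invariant under $T$ and, by (2.1), under $\operatorname{ad}D$.

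**Lemma 1.** *Let $\mathfrak a_0\subset\mathfrak a$ be an abelian subalgebra invariant under $T$ and $\operatorname{ad}D$. After an autonomous point transformation, $g$ is a function of the shifts of $\rho=Q(T)v$, where $Q$ is a polynomial of degree $\dim\mathfrak a_0$. Moreover,*
$$D\rho=Q(T)\sigma+P(T)\rho,$$
*where $\sigma$ is a function of the shifts of $\rho$, and $P$ has constant coefficients.*

*Proof.* The components of the fields of $\mathfrak a_0$ commute as vector fields on a line. They are therefore proportional and can be made constant. Then $\mathfrak a_0$ is a shift-invariant space of sequences, that is, $\ker Q(T)$. Invariance under $\operatorname{ad}D$ implies that $\zeta(f)$ is constant for $\zeta\in\mathfrak a_0$. So $\sigma=f-P(T)v$ is $\mathfrak a_0$-invariant for a suitable $P$. ∎

In this situation the equation for $v$ is called a *potentiation* of the equation for $\rho$. We shall use the following consequence.

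**(P)** If $Q(T^{-1})c=0$ for a numerical sequence $c$, then all mixed second derivatives of the formal sum $\sum c_nD\rho_n$ vanish.

**Lemma 2.** *Let $k\ge2m$. Then either*
$$C_{l,n}=0\quad(n-l<m),\qquad C_{n,n+m}=S_n, \tag{2.3}$$
*or $k=2m$ and the modification is a potentiation, with $Q=T^m-1$, of a modification of level $m$ that satisfies (2.3).*

*Proof.* Suppose that $C_{l,n}=0$ for $n-l<d$, where $0\le d<m$. Taking $l=n+m-d$ in (2.2), we get
$$u_lC_{n-d,n}=u_nC_{n-d+m,n+m}.$$
Thus $C_{n-d,n}$ is proportional to all its shifts by multiples of $m$. It kills $k-d-1\ge m$ consecutive variables, so it is zero. Induction on $d$ proves the first relation in (2.3).

Now (2.2) with $l=n$ says that $Z_n=S_n-C_{n,n+m}$ satisfies $Z_{n+m}=Z_n$. The field $Z_n$ kills $v_j$ for $n+m<j<n+k$. Therefore $Z_n=0$ if $k>2m$.

Let $k=2m$ and $Z_n\ne0$. Then $Z_n$ is supported on $j\equiv n\pmod m$. It commutes with $E_l^+$ for $l\gg n$ and with $E_l^-$ for $l\ll n$. By periodicity it commutes with all of them.

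So the $Z_n$ span an $m$-dimensional central subalgebra of $\mathfrak a$. Every $m$-periodic element of $\mathfrak a$ commutes with the $Z_n$ and hence lies in their span. This applies to $[Z_n,D]$, and Lemma 1 finishes the proof. ∎

### 2.2 An affine Borel algebra

Let $\mathsf E_{ij}$ be the $N\times N$ matrix units, with indices modulo $N$. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be the Lie algebra generated by
$$h_i=\mathsf E_{ii}-\tfrac1N\,\mathrm{Id},\qquad e_i=\lambda\mathsf E_{i,i+1}.$$
By the Gabber–Kac theorem and the loop realization of $A_m^{(1)}$ [9, Theorems 9.11 and 7.4], its defining relations are
$$\textstyle\sum h_i=0,\qquad [h_i,h_j]=0,\qquad [h_j,e_i]=(\delta_{ji}-\delta_{j,i+1})e_i,$$
together with the Serre relations
$$(\operatorname{ad}e_i)^2e_{i\pm1}=0,\qquad [e_i,e_j]=0\quad(j\ne i\pm1).$$

Let $\mathfrak n_t$ be the component of degree $t$ in $\lambda$, and let $\mathfrak n^t=\bigoplus_{s\ge t}\mathfrak n_s$. Let $\alpha_i$ be the weight of $e_i$, and let $\pi$ be the automorphism $i\mapsto i+1$.

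Call a local transitive action of $\mathfrak b$ *thin* if, for each $i$, the fields $h_1,\dots,h_m,e_i,e_{i+1}$ are generically independent and $[e_i,e_{i+1}]$ lies in their pointwise span.

**Proposition 3.** *Assume (2.3), and let $W$ be the manifold with coordinates $v_1,\dots,v_k$. Then $\mathfrak b$ acts transitively on $W$. The isotropy algebra $\mathfrak k$ is conjugate to $\pi\mathfrak k$ and determines $g$ up to equivalence. If $k\ge m+2$, the action is thin.*

*Proof.* From $[E_l^+,X_j]=-C_{l,j}$ and $[E_l^-,X_j]=-C_{j,l}$ we obtain
$$[E_l^+,S_0]=-\delta_{l0}S_0\quad(l\ge0),\qquad [E_l^-,S_0]=-\delta_{lm}S_0\quad(l\le m). \tag{2.4}$$
Relation (2.2) with $l=0$, $n=1$ gives two expressions for one field:
$$V_0=-u_1[E_0^+,S_1]=-u\,[E_1^-,S_{-m}].$$
The second expression and the first give, respectively,
$$[E_l^+,V_0]=\delta_{l0}V_0\quad(l\ge2-m),\qquad [E_l^-,V_0]=\delta_{l1}V_0\quad(l\le m-1). \tag{2.5}$$
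Let $V_n$ be the shifts of $V_0$, and put
$$Y=C_{0,m+1}+S_0+S_1=V_0/u_1+S_1=V_m/u_m+S_0. \tag{2.6}$$
Applying $\operatorname{ad}E_m^-$ to the last two expressions gives $[S_0,S_1]=[E_m^-,Y]=-Y$. The same expressions give
$$[E_1^+,Y]=-Y,\qquad [E_0^+,Y]=[E_{m+1}^-,Y]=0.$$
A common eigenvector of $\operatorname{ad}E_n^+$ and $\operatorname{ad}E^-_{n+m}$ commutes with $S_n$. Hence
$$[S_0,Y]=[S_1,Y]=0,\qquad [S_1,V_i]=0\quad(2\le i\le m-1). \tag{2.7}$$

Define
$$h_i=X_i\ \ (1\le i\le m),\qquad e_0=u_1S_1,\qquad e_i=V_i/u_i\ \ (0<i<m),\qquad e_m=-S_0. \tag{2.8}$$
Take $v_1,\dots,v_k$ and all the $u_l$ as coordinates. Then $E_l^+$ for $l\ge1$ and $E_l^-$ for $l\le0$ become $u_l\partial/\partial u_l$. By (2.3)–(2.5), the fields (2.8) commute with these, so they are fields on $W$. The same formulas give the relations involving $h_j$. Formulas (2.6), (2.7) and their shifts give the Serre relations for $\operatorname{ad}e_0$.

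Consequently $\Gamma=\exp(-\operatorname{ad}e_0/u_1)$ is an automorphism of the algebra generated by (2.8). Denote the shifts of the fields (2.8) by primes. From (2.6) and (2.7),
$$h_i'=\Gamma h_{i+1},\qquad e_0'=-u_1\Gamma e_1,\qquad e_i'=\Gamma e_{i+1}\ \ (0<i<m),\qquad e_m'=-\Gamma e_0/u_1. \tag{2.9}$$
The primed fields satisfy the same relations as the unprimed ones. The Serre relations for $\operatorname{ad}e_0$ therefore imply those for $\operatorname{ad}e_1$, then for $\operatorname{ad}e_2$, and so on. Thus $\mathfrak b$ acts on $W$.

Iterating (2.9) in both directions expresses every $X_l$ as an element of $\mathfrak b$ depending on the $u_p$, by a formula independent of $g$. So the action is transitive. Formula (2.9) also shows that $\pi\mathfrak k$ is conjugate to $\mathfrak k$.

If two substitutions have the same $\mathfrak k$, the resulting local isomorphism identifies all $X_l$, and hence all $E_l^\pm$. Up to a point transformation, $v_j$ is the only function killed by all $E_l^+$ with $l>j-k$ and all $E_l^-$ with $l<j$. The substitutions are therefore equivalent.

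Finally, let $k\ge m+2$. The fields $h_1,\dots,h_m,e_m,e_0$ have the same span as the independent fields $X_0,\dots,X_{m+1}$, and this span contains $Y$. The map $\Gamma$ preserves generic ranks, since it is polynomial in $1/u_1$ and is induced by a local flow for small $1/u_1$. So (2.9) carries the required property from the pair $e_m,e_0$ to every adjacent pair. ∎

**Theorem 1.** *Every substitution (1.2) into the lattice (1.1) has order $k\le2m+1$. All orders from $1$ to $2m+1$ occur.*

*Proof.* If $k>2m$, the action is thin by Lemma 2 and Proposition 3. Non-adjacent $e_i$ commute, so the pointwise span of the $2m+1$ fields $h_1,\dots,h_m,e_0,\dots,e_m$ is closed under brackets. Transitivity gives $k\le2m+1$.

The orders up to $2m$ are realized by $\log u=Q(T)v$, where $Q$ divides $T^m\sum_j(T^j-T^{-j})$. The order $2m+1$ is realized by equation (M1) below. ∎

### 2.3 Two properties of thin actions

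Let $\mathfrak b_f$ be generated by $\mathfrak h$ and $e_1,\dots,e_m$. At each $\lambda\ne0$ it is a Borel subalgebra of $\mathfrak{sl}_N$.

Call a quotient $W'$ of $W$ *regular* if $h_1,\dots,h_m,e_i,e_{i+1}$ remain generically independent on it for each $i$. Suppose that $W'$ carries an autonomous shift. Then the rank of $X_1,\dots,X_t$ on $W'$ grows strictly with $t$ until it reaches $\dim W'$, because a span that stops growing is shift invariant. By (2.9), such a quotient is regular whenever $\dim W'\ge m+2$. This applies to $T$-invariant quotients and to the spaces built from the linear problem in Section 3.

**Lemma 4.** *Let $W$ be thin.*

1. *No quotient of $W$ of dimension $2m+1$ has an open $\mathfrak b_f$-orbit.*
2. *If $W$ has a regular quotient in common with a thin space $\widetilde W$ of dimension $2m+1$, then $W$ is the quotient of $\widetilde W$ by a group of symmetries.*

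*Proof.* The span of the $2m$ generators of $\mathfrak b_f$ is closed under brackets. This proves part 1.

In part 2, the coefficients expressing $[e_i,e_{i+1}]$ come from the common quotient, so the same expressions hold on the fibre product. Its orbits therefore have dimension $2m+1$ and are graphs of equivariant maps $\widetilde W\to W$. Apply this argument again to two copies of $\widetilde W$ over $W$. It shows that nearby points of a fibre have the same isotropy algebra, which proves the claim. ∎

## 3 Modifications of the levels 2m and 2m+1

Put $\Pi=ww_1\cdots w_{m-1}$. For an affine function $\ell$, the known equation [12]
$$\dot w=w\,\ell(w)(\Pi_1-\Pi_{-m}) \tag{W}$$
is mapped into (1.1) by each of the substitutions $u=\ell(w)\Pi_1$ and $u=\Pi\,\ell(w_m)$. In (M0)–(M2) below, either of them may be used.

**List 1.** Basic modifications of the two highest levels.

$$\dot x=w\Pi_{-m},\qquad \log(w+\alpha)=x_m-x,\qquad \ell=w+\alpha,\quad \alpha=0,1. \tag{M0}$$
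$$\dot x=-\Pi_{-m},\qquad \frac1w=x_{m+1}-x,\qquad \ell=w. \tag{M1}$$
$$\dot x=\Pi_{-m},\qquad \log\frac w{w+1}=x_{m+1}-x,\qquad \ell=w+1. \tag{M2}$$
$$\dot x=\frac{qq_{-1}\cdots q_{-m}}{s_{-1}\cdots s_{-m}},\qquad u=b\,\frac{p_{jm}\,q_{2-j}\cdots q_{m+1-j}}{ss_1\cdots s_m},\quad j=0,1,2. \tag{M3}$$

In (M3),
$$p=x_1-A(x),\qquad q=x_m-B(x),\qquad s=x_{m+1}-A(B(x)),$$
where $A$ and $B$ are commuting affine maps with nonzero slopes $a$ and $b$.

For $m=3$ there are two more equations. In both, $\Delta=x_4-x$ and $u=R_1R_3/(\Delta\Delta_1\Delta_2\Delta_3)$:
$$\dot x=\frac{x_3R_{-1}}{\Delta_{-1}\Delta_{-2}}-\frac{RR_{-2}}{\Delta_{-1}\Delta_{-2}\Delta_{-3}}-\frac x2,\qquad R=xx_2+x_1x_3-\kappa,\quad\kappa=0,1, \tag{M4}$$
$$\dot x=\frac{R_{-1}}{\Delta_{-1}\Delta_{-2}}-\frac{RR_{-2}}{\Delta_{-1}\Delta_{-2}\Delta_{-3}},\qquad R=x+x_1+x_2+x_3. \tag{M5}$$

Equation (M0) has level $2m$, and the others have level $2m+1$.

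**Theorem 2.** *Up to equivalence and scaling, every modification of (1.1) of level $k\ge2m$ is one of the following:*

1. *an equation of List 1;*
2. *the quotient of one of (M1)–(M5) by a one-parameter group of point symmetries;*
3. *for $m=2$ only, a potentiation of one of the equations (Z1)–(Z3) of Section 4.*

Equation (M1) appears in [13]. For $A=B=\mathrm{id}$, equation (M3) is the Schwarzian Bogoyavlensky lattice [11]. We claim no novelty for the individual equations (M0)–(M3). We have not found (M4) and (M5) in the literature.

### 3.1 The equations of List 1 and the linear problem

The lattice (1.1) is the compatibility condition of
$$u\psi=\lambda\psi_m-\psi_{m+1},\qquad \dot\psi=U\psi+\lambda\psi_m,\qquad U=u_{-1}+\dots+u_{-m}.$$
Here $X_n\psi_n=\psi_n$ and $X_n\psi_j=0$ for $n<j\le n+m$. Modulo the Euler field, formulas (2.8) give
$$h_i=\psi_i\,\partial/\partial\psi_i,\qquad e_i=\lambda\psi_i\,\partial/\partial\psi_{i+1},$$
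with indices modulo $N$. This is the action of $\mathfrak b$ on rows $(\psi_1,\dots,\psi_N)$.

The dual representation corresponds to the equation $u\chi=\lambda\chi_{-m}-\chi_{-m-1}$. The invariant pairing is $\sum_{i=0}^{m-1}u_i\chi_i\psi_i-\chi_{-1}\psi_m$.

Taking $w$ proportional to $\psi_1/\psi$ or to $\chi_{-m-1}/\chi_{-m}$, we identify the two substitutions for (W) with $\ell=w+1$. They correspond to the spaces of lines and of hyperplanes in $\mathbb C^N$ at a point $\lambda\ne0$. The case $\ell=w$ corresponds to $\mathfrak k=\mathfrak n$. Equations (M0)–(M2) follow at once from (W).

**Equation (M3).** We have $s=p_m+aq=q_1+bp$. Put $w=q/s$ and $\hat w=q_1/s$. The right-hand side $F=q\Pi_{-m}=q_{-m}\hat\Pi_{-m}$ satisfies
$$F_m-wF_{m+1}=bp_mw\Pi_1,\qquad F_1-a\hat wF=p\hat w\hat\Pi_{-m}.$$
Since $\dot q=F_m-bF$ and $\dot s=F_{m+1}-abF$, the functions $w$ and $\hat w$ satisfy (W) with $\ell=b(1-aw)$ and $\ell=1-\hat w$, respectively. Two of the four resulting substitutions coincide, which leaves the three in (M3).

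Now let $A=\mathrm{id}$ and $B(x)=bx+\nu$. For $j=2$, put $\psi_1=w\psi$ and $\phi=x_m\psi$. Then
$$u\psi=b(\psi_m-\psi_{m+1}),\qquad u\phi=\phi_m-\phi_{m+1}-\nu u\psi/b.$$
The first equation is equivalent to the linear problem with $\lambda^N=b$. If $\nu=0$, then $\phi$ solves the problem with $\lambda=1$. If $b=1$ and $\nu\ne0$, then $\phi$ describes the first variation of a solution with respect to $\lambda$. The case $j=0$ is the mirror image.

For $j=1$, put $\psi_1=\hat w\psi$ and $\chi_{-m-1}=\mu w\chi_{-m}$, where $\mu^N=b$. Then $\psi$ is a solution at $\lambda=1$ and $\chi$ is a dual solution at $\lambda=\mu$. For $b=\mu=1$ we may normalize them by $q=\psi\chi_{-m-1}$. Then $p_m=u\psi\chi$, and the pairing equals $\nu$.

Up to scaling, the following spaces and their duals are therefore quotients of (M3).

**(Q)** Pairs of lines at points $\lambda,\mu$ with $\lambda^N\ne\mu^N$; first jets of lines; planes; pairs of a line and a plane containing it; pairs of a line and a hyperplane, at different points or at the same point, incident or not.

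**Equations (M4) and (M5).** Given $x$, define $\tau$ by $\tau_4/\tau_3=R_1/(\Delta\Delta_1)$. Put $u=\tau_1\tau_3/(\tau\tau_2)$, which is the stated substitution shifted by $-3$. Set
$$y=x\tau,\qquad y'_1=u\tau\Delta,\qquad y''=y_3/u.$$
Using $R_1-R=x_2\Delta$, we get
$$y''_1=y'_1+uy,\qquad y'_2=y_2+uy',\qquad yy_2-y'y'_1+y''y_1=\kappa\tau\tau_2.$$
Together with $y_3=uy''$, the first two relations form the exterior square of the linear problem at $\lambda=1$, with components $\psi\wedge\psi_1$, $\psi\wedge\psi_2$, $\psi\wedge\psi_3$. The last relation fixes the Pfaffian.

The time evolution gives $\dot y=(U+U_1)y+y''-y'_1$, and the logarithmic derivative of the Pfaffian is $U+U_1+U_2+U_3+1$. So $\dot\tau=(U+U_1+\frac12)\tau$ is compatible with (1.1) and keeps $\kappa$ constant. This yields (M4).

Equation (M5) is the limit of (M4) with $\kappa=2$ under $x\to1+\epsilon x$, $\epsilon\to0$, after rescaling $u$ and $t$.

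For $\kappa\ne0$, equation (M4) has the quotient $SL_4/Sp_4$. For $\kappa=0$ it lies over the Grassmannian $\mathrm{Gr}(2,4)$. The stabilizer of a plane has four independent characters: the trace on the plane and three characters of $\mathfrak h$. Their $\pi$-eigenvalues are $1,-1,\pm i$. Up to a constant sequence, $\tau$ is the product $\psi\psi_1$ at $\lambda=0$. So (M4) with $\kappa=0$ is defined by the characters with eigenvalues $1$ and $\pm i$.

### 3.2 Proof of Theorem 2

Assume first that (2.3) holds, so that $W$ is thin. Put
$$e_{12}=[e_1,e_2],\qquad \mathfrak b_{12}=\mathfrak h+\langle e_1,e_2,e_{12}\rangle.$$
At a generic point, $\mathfrak k$ contains an element of $\mathfrak b_{12}$ whose coefficient at $e_{12}$ is $1$.

**Step 1. Reduction to finite dimension** (compare [7]). Let $L$ consist of the polynomials $\varphi(\lambda^N)$ for which both $\varphi$ and $\lambda^N\varphi$ multiply $\mathfrak n_1+\dots+\mathfrak n_m$ into $\mathfrak k$. It has a finite-dimensional complement $L'$ in $\mathbb C[\lambda^N]$. Choose $\varphi\ne0$ in $L$ with $\varphi L'\subset L$. Then $\varphi\,\mathbb C[\lambda^N]\subset L+L\cdot L$.

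Commutators of root vectors now show that $\mathfrak k$ contains $\tilde\varphi(\lambda^N)\mathfrak b$ for some nonzero polynomial $\tilde\varphi$. We may therefore replace $\mathfrak b$ by
$$\mathfrak g_0\oplus\mathfrak g_+,\qquad \mathfrak g_0=\mathfrak b/\mathfrak n^{rN},\qquad \mathfrak g_+=\bigoplus_\lambda\mathfrak{sl}_N\otimes\mathbb C[\epsilon]/(\epsilon^r).$$
Here $r\ge2$, and the sum runs over finitely many distinct nonzero values of $\lambda^N$. We keep the notation $\mathfrak h$, $\mathfrak n$, $\mathfrak n^t$ inside $\mathfrak g_0$.

Let $\mathfrak k_+$ be the projection of $\mathfrak k$ to $\mathfrak g_+$, and let $\mathfrak k_0=\mathfrak k\cap\mathfrak g_0$. Then
$$k=\operatorname{codim}\mathfrak k_++\operatorname{codim}\mathfrak k_0.$$

**Step 2. The component at $\lambda=0$.** With $\theta=\exp(2\pi\sqrt{-1}/N)$, put $J_a^t=\lambda^t\sum_i\theta^{ai}\mathsf E_{i,i+t}$. These elements form a basis of $\mathfrak b$ once the scalar matrices are omitted. They satisfy
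$$[J_a^s,J_b^t]=(\theta^{bs}-\theta^{at})J^{s+t}_{a+b}. \tag{3.1}$$
Let $\mathfrak t$ be the image of $\mathfrak k_0$ in $\mathfrak h$, and let $\mathfrak u$ be the image of $\mathfrak k\cap\mathfrak n$ in $\mathfrak n_1$.

Suppose that $\mathfrak n\not\subset\mathfrak k$, so that $\mathfrak u\ne\mathfrak n_1$. Since $\pi\mathfrak k$ is conjugate to $\mathfrak k$, both $\mathfrak t$ and $\mathfrak u$ are $\pi$-invariant after a rescaling of the $e_i$. Thus $\mathfrak u=\langle J_a^1:a\in I\rangle$ for a proper subset $I\subset\mathbb Z_N$.

Let $d$ be the order of the group of translations preserving $I$. Then $\operatorname{codim}\mathfrak u\ge d$. Since $[\mathfrak t,\mathfrak u]\subset\mathfrak u$, also $\dim\mathfrak t\le d-1$. Therefore
$$\mathfrak n\not\subset\mathfrak k\quad\Longrightarrow\quad \operatorname{codim}(\mathfrak k_0+\mathfrak n^2)\ge m+1. \tag{3.2}$$
In the case of equality, $\mathfrak t$ consists of all $d$-periodic elements of $\mathfrak h$. After another rescaling, the complement of $I$ then consists of the multiples of $N/d$.

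**Step 3. The case $\mathfrak k_+\ne\mathfrak g_+$.** We use the standard description of maximal subalgebras of $\mathfrak l\ltimes\mathfrak r$, where $\mathfrak l$ is reductive, $\mathfrak r$ is nilpotent, and $\mathfrak r/[\mathfrak r,\mathfrak r]$ is a sum of nontrivial irreducible modules. There are two types:

- preimages of maximal subalgebras of $\mathfrak l$, which come from the centre, from one simple factor, or from a diagonal in two simple factors;
- conjugates of $\mathfrak l+\mathfrak r'$, where $\mathfrak r/\mathfrak r'$ is an irreducible quotient of $\mathfrak r/[\mathfrak r,\mathfrak r]$.

Since $N^2-1>2N-1\ge k$, the image of $\mathfrak k$ in $\mathfrak{sl}_N$ at some $\lambda$ is proper. A proper irreducible subalgebra of $\mathfrak{sl}_N$ has dimension at most $N(N+1)/2$, by the classification in [4]. Codimension at most $2N-1$ then forces $N\le5$ and leaves only $\mathfrak{so}_3\subset\mathfrak{sl}_3$ and $\mathfrak{sp}_4\subset\mathfrak{sl}_4$.

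A Borel subalgebra has an open orbit on any symmetric space, so Lemma 4(1) excludes $\mathfrak{so}_3$. The case $\mathfrak{sp}_4$ gives a quotient of (M4) by Lemma 4(2).

In the remaining cases $\mathfrak k$ preserves a subspace of some dimension $p$. The range $3\le p\le N-3$ is impossible. To see this, write a generic subspace as the row space of a $p\times N$ matrix. An element of $\mathfrak b_{12}$ preserving it induces an operator on $\mathbb C^p$ for which $N-2\ge p+1$ generic columns are eigenvectors. This operator is scalar. The first three columns are independent, so the element is zero, which contradicts thinness.

For $N\ge5$ and $p=2$ or $N-2$, Lemma 4(2) and (Q) give a quotient of (M3). By duality, it remains to treat an invariant line and, for $N=4$, an invariant plane. We shall use that a generic Borel subalgebra meets a parabolic one in a Borel subalgebra of a Levi factor.

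*(a) An invariant line.* Let $\mathfrak q\subset\mathfrak g_+$ be its stabilizer, and let $\mathfrak q'=[\mathfrak q,\mathfrak q]$, a perfect ideal of codimension one. The quotient $\mathfrak r/[\mathfrak r,\mathfrak r]$ for $\mathfrak q$ consists of $\mathbb C^m$, its dual, and adjoint modules at the other points. Apart from $\mathfrak q'$, the maximal subalgebras of $\mathfrak q$ of codimension at most $N$ are therefore the stabilizers of:

- a complementary hyperplane, or a first jet of the line;
- a line or a hyperplane at another point;
- a subspace containing the line;
- a plane at another point ($N=4$), or a symplectic form up to a factor on the quotient by the line ($N=5$).

The spaces in the last item have dimension $2m+1$ and an open $\mathfrak b_f$-orbit, so they are excluded. The others lead to (M3) by (Q) and Lemma 4(2). The only exception is the flag variety for $N=3$, whose dimension is less than $m+2$. It is treated in (c).

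For $N\ge4$, every proper subalgebra of $\mathfrak q'$ that can occur lies in one of these stabilizers. For $N=3$ the two modules $\mathbb C^2$ become isomorphic over $\mathfrak{sl}_2$. This gives further five-dimensional spaces, fibred over $\mathbb C^3$ in affine planes. A Borel subalgebra of $\mathfrak{sl}_2$ has an open orbit on such a plane, so Lemma 4(1) excludes them.

We are left with $\mathfrak k_+=\mathfrak q$ or $\mathfrak q'$. Taking derived algebras gives $\mathfrak q'\subset\mathfrak k$. We claim that $\mathfrak n\subset\mathfrak k$.

Otherwise equality holds in (3.2), $\mathfrak n^2\subset\mathfrak k$ and $\mathfrak k_+=\mathfrak q$. The whole of $\mathfrak k$ normalizes $\mathfrak u$, so its image in $\mathfrak h$ is $\mathfrak t$. The isotropy element $h+\beta e_1+\gamma e_2+e_{12}$ preserves the line of a generic $\psi$. Hence $h\in\langle h_2,h_3\rangle$ and
$$\alpha_1(h)\psi_2=\lambda\beta\psi_1,\qquad (\alpha_1+\alpha_2)(h)\psi_3=\lambda\gamma\psi_2+\lambda^2\psi_1. \tag{3.3}$$

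If $d<N$, periodicity gives $h=0$, so $\beta=0$ and $\gamma\ne0$. The $\mathfrak g_+$-component of the element then lies in $\mathfrak q'\subset\mathfrak k$. Therefore $e_2\in\mathfrak u$, and $\pi$-invariance gives $\mathfrak u=\mathfrak n_1$, a contradiction.

If $d=N$, then $\mathfrak k_0=\exp(\operatorname{ad}\sum y_ie_i)\mathfrak h+\mathfrak n^2$ is self-normalizing. So $\mathfrak k=\mathfrak k_0\oplus\mathfrak q$, and $y$ and $\psi$ are independently generic. We have
$$\beta=-\alpha_1(h)y_1,\qquad \gamma=-\alpha_2(h)y_2,\qquad \alpha_i(h)=0\quad(i\ne1,2).$$
The first equation in (3.3) forces $\alpha_1(h)=0$, and hence $h=0$. The second equation then fails. This proves the claim.

Thus $\mathfrak k$ contains the derived algebra of the full stabilizer $\mathfrak k'=\mathfrak g_0\oplus\mathfrak q$. This case is finished in Step 5.

*(b) $N=4$, with an invariant plane but no invariant line or hyperplane.* The maximal subalgebras of the stabilizer of codimension at most 3 that remain are the diagonal in $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and the kernel of the trace character. The diagonal gives a seven-dimensional space with an open $\mathfrak b_f$-orbit and is excluded.

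If $\mathfrak k_+$ is the whole stabilizer, (3.2) gives $\mathfrak n\subset\mathfrak k$. Then $\mathfrak k$ is the common kernel of at least two of the four eigencharacters.

In either remaining case, a character with eigenvalue $1$ or $\pm i$ vanishes on $\mathfrak k$. It defines a regular quotient common to $W$ and (M4), so Lemma 4(2) applies.

*(c) $N=3$, with an invariant flag.* By the cases already treated, $\mathfrak k$ may be assumed to contain the summands at the other nonzero points. By (3.2) it contains $\mathfrak n$. The stabilizer of the flag at $\lambda$ is solvable. Its nilradical $\hat{\mathfrak n}$ has three generating root vectors, which define three homomorphisms onto the affine algebra of a line.

Their kernels are the isotropy algebras of the three substitutions (M3) with $A=B=\mathrm{id}$. Indeed, each of these has the flag variety as its quotient by the affine group of $x$. The three are distinct, because $j=2$ has two invariant lines, $j=0$ has two invariant planes, and only $j=1$ fails to be Möbius invariant. So if $\mathfrak k$ has a proper image under one of the homomorphisms, Lemma 4(2) gives a quotient of (M3).

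Otherwise none of the three roots vanishes on the Cartan projection $\hat{\mathfrak t}$ of $\mathfrak k_+$. If $\dim\hat{\mathfrak t}=2$, then $\hat{\mathfrak n}\subset\mathfrak k_+$. Suppose that $\dim\hat{\mathfrak t}=1$ and $\hat{\mathfrak n}\not\subset\mathfrak k_+$. Then $\operatorname{codim}\mathfrak k_+=5$, and $\hat{\mathfrak t}$ acts nontrivially on the line $\hat{\mathfrak n}/(\hat{\mathfrak n}\cap\mathfrak k_+)$. A generic maximal torus of the stabilizer then meets $\mathfrak k_+$ trivially. This gives an open $\mathfrak b_f$-orbit, which is impossible.

Hence $\hat{\mathfrak n}\subset[\mathfrak k_+,\mathfrak k_+]\subset\mathfrak k$. Again $\mathfrak k$ contains the derived algebra of the full stabilizer $\mathfrak k'$.

**Step 4. The case $\mathfrak k_+=\mathfrak g_+$.** Now $\mathfrak g_+\subset\mathfrak k$, and we work in $\mathfrak g_0$. Since $k>m$, we have $\mathfrak n\not\subset\mathfrak k$. Let $W'$ be the $T$-invariant quotient defined by $\mathfrak k'=\mathfrak k+\mathfrak n^2$.

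For (M1) one finds
$$S_0=(x_m-x_{2m+1})\sum_{j\equiv m\ (\mathrm{mod}\ N)}\frac{\partial}{\partial x_j}.$$
The $S_n$ commute, so (M1) has isotropy algebra $\mathfrak n^2$. Thus, if $\mathfrak k=\mathfrak k'$, then $W$ is a quotient of (M1).

Let $\mathfrak k\ne\mathfrak k'$, so that $e_{12}\ne0$ on $W$. Since $e_{12}=0$ on $W'$, this quotient is not regular. Hence $\dim W'=m+1$, equality holds in (3.2), and
$$\dim\mathfrak k'/\mathfrak k\ge N-2. \tag{3.4}$$
Let $\mathfrak s=\bigoplus\mathfrak s_t$ be the graded algebra of leading terms of $\mathfrak k\cap\mathfrak n$, so that $\mathfrak s_1=\mathfrak u$. We claim that
$$\mathfrak s_t=\mathfrak n_t\qquad(t\ge2,\ d\nmid t). \tag{3.5}$$

We may assume $d\ge2$. The intersection $\mathfrak k'\cap\mathfrak b_{12}$ is two-dimensional. It is spanned by the commuting elements $e_{12}$ and
$$H=h+\beta e_1+\gamma e_2,\qquad h=\sum_{i\equiv2\ (\mathrm{mod}\ d)}h_i.$$
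On the fibre of $W\to W'$, thinness gives $H=\varphi\,e_{12}$ for a function $\varphi$, and commutativity gives $e_{12}\varphi=0$. The isotropy element $H-\varphi(o)e_{12}$ at a point $o$ therefore has nilpotent linear part along the fibre.

It follows that $h$ acts trivially on every $\mathfrak n_t/\mathfrak s_t$ with $t\ge2$. The same holds for the cyclic shifts of $h$, which span $\mathfrak t$. As $\mathfrak n_t$ has no zero $\mathfrak t$-weight for $d\nmid t$, this proves (3.5).

We now bound $\dim\mathfrak k'/\mathfrak k=\sum_{t\ge2}\dim\mathfrak n_t/\mathfrak s_t$ by means of (3.1).

*Let $d=N$.* For $N\mid t$, the bracket $[\mathfrak n_s,\mathfrak n_{t-s}]$ contains $J_c^t$ whenever $cs\not\equiv0\pmod N$. For $t\ge2N$ take $s=N+1$. For $t=N$ take $s=2$ if $N\ge4$, and also $s=3$ if $N\ge5$. The sum is then $0$ for $N\ge5$ and at most $1$ for $N=4$. By (3.4), $N=3$.

*Let $d<N$.* If $\mathfrak s_{t-1}=\mathfrak n_{t-1}$, then $J_c^t\in\mathfrak s$ unless $at\equiv c$ for all $a\in I$. We have $\pm1\in I$, and also $2\in I$ unless $N=2d$. So an exception requires $N=2d$ and $t\equiv c\equiv d$. For $t\ge3d$ it is removed by $[\mathfrak n_{d+1},\mathfrak n_{t-d-1}]=\mathfrak n_t$. Thus for $d\ge3$ the sum is at most $1$, contrary to (3.4).

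For $d\le2$, the element $J_c^2$ lies in $\mathfrak s$ if $c$ is a sum of two distinct elements of $I$. At most $2d+2$ choices of the first summand are forbidden, so we need $N\le2d+2$. The possible gaps are as follows.

| $(N,d)$ | $(3,1)$ | $(4,1)$ | $(4,2)$ | $(6,2)$ |
|---|---|---|---|---|
| missing $c$ | $1,2$ | $2$ | $1,2,3$ | $2,4$ |

For $d=1$, all of $\mathfrak n_3$ is obtained by bracketing $\mathfrak u$ with $J_0^2$ when $N=3$, and with $J_1^2,J_3^2$ when $N=4$. So there are no gaps in higher degrees.

By (3.4), only $(N,d)=(3,1),(3,3),(4,2)$ remain. In each case the gaps lie in a single degree $t$, we have $\mathfrak n^{t+1}\subset\mathfrak k$, and $\mathfrak n_t$ is central in $\mathfrak k'/\mathfrak n^{t+1}$. Therefore $[\mathfrak k',\mathfrak k']\subset\mathfrak k$.

Consider $(N,d)=(4,2)$. After a conjugation, $\mathfrak k'=\mathfrak t+\mathfrak u+\mathfrak n^2$. Its characters form a four-dimensional space, and those vanishing on $\mathfrak t$ form a hyperplane $\mathcal U$. At least two independent characters vanish on $\mathfrak k$, so one of these lies in $\mathcal U$. It is nonzero on some $[e_i,e_{i+1}]$, say on $e_{12}$.

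At a generic point, add a multiple of $e_{12}$ to $H$ to make it semisimple. The chosen character then vanishes on $H$, so thinness forces $H\in\mathfrak k$. Consequently all characters defining $\mathfrak k$ lie in $\mathcal U$.

Equation (M5) belongs to this case. Indeed, its quotient with the variable $R$ is also obtained from (M1), through $1/w=y_2-y$ and $R=yy_1$. Being defined by three characters, (M5) corresponds to all of $\mathcal U$. So $W$ is a quotient of (M5).

**Step 5. Potentiations.** In the cases left over, $[\mathfrak k',\mathfrak k']\subset\mathfrak k\subset\mathfrak k'$. The algebra $\mathfrak a$ is the normalizer of $\mathfrak k$ modulo $\mathfrak k$. In Step 3 it equals $\mathfrak k'/\mathfrak k$. In Step 4, $\mathfrak k'/\mathfrak k$ is the part of $\mathfrak a$ tangent to the orbits of $\mathfrak n^2$. By (2.1), both $T$ and $\operatorname{ad}D$ preserve the spans of the derived algebras $\mathfrak n$ and $\mathfrak n^2$. So Lemma 1 applies in all these cases.

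For $m=2$, the flag variety and the two spaces $W'$ of Step 4 are identified with (Z1)–(Z3) in Section 4. The other possible base is (W).

The second alternative of Lemma 2 also gives a potentiation of (W). Its base has an isotropy algebra of codimension $m$. By Step 2 and the beginning of Step 3, this algebra is $\mathfrak n$ or the stabilizer of a line or a hyperplane.

It remains to find the potentiations of (W), with $\ell=w+\alpha$ and $\rho=\rho(w)$. Put $K(w)=w(w+\alpha)\rho'(w)$. In (P), the derivative with respect to $w_0$ and $w_m$ gives
$$c_0K'(w_0)=c_mK'(w_m).$$
Hence $K=\beta w+\gamma$ and $\beta(c_0-c_m)=0$. The derivative with respect to $w_0$ and $w_{m-1}$ then gives $\gamma(c_{-1}-c_m)=0$.

Thus $Q\mid T^m-1$ if $\beta\ne0$, and $Q\mid T^{m+1}-1$ if $\gamma\ne0$. Since $\deg Q\ge m\ge2$, exactly one of $\beta,\gamma$ is nonzero. We obtain (M0), (M1), (M2), or a quotient of one of the last two. ∎

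## 4 Modifications of the INB equation of the levels 4 and 5

In this section $m=2$. We need three equations of the third level. In the numbering of [5], (Z1) unites (E19) and (E20), while (Z2) and (Z3) are (E28) and (E29).

$$\dot z=-(T+\varepsilon+\varepsilon^2T^{-1})\Phi,\qquad \Phi=ww_{-1},\qquad w=\frac1{z_1-\varepsilon z+\delta},\qquad u=ww_1w_2. \tag{Z1}$$
Here $\varepsilon^3=1$, and $\delta=0$ if $\varepsilon\ne1$.

$$\dot z=4(z^2-1)\big(2\Phi+(z_{-1}-1)\Phi_{-1}-(z_1+1)\Phi_1\big),\qquad u=\frac{4(z_2+1)(z_1^2-1)(z-1)}{\xi\xi_1\xi_2}. \tag{Z2}$$
Here $\xi=(z_1+1)(z-1)+4$ and $\Phi=1/(\xi\xi_{-1})$.

$$\dot z=-z(T+1+T^{-1})\Phi,\qquad u=\frac{z_2z_1}{(z_3-z_2)(z_2-z_1)(z_1-z)}. \tag{Z3}$$
Here $\Phi=z/((z_1-z)(z-z_{-1}))$.

Equation (Z1) is a quotient of (M1) by translations and has $d=1$. By the diagrams in [5, Section 5], (Z3) is the quotient of (M1) by the scalings, so it has $d=3$. By the same diagrams, (Z2) is the quotient of the Schwarzian lattice by the affine group, so it is the flag variety.

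Each row of the next list satisfies $D\rho=Q_*(T)\sigma$. For a divisor $Q$ of $Q_*$ it defines the modification
$$\rho=Q(T)v+\mathrm{const},\qquad \dot v=\frac{Q_*}{Q}(T)\,\sigma. \tag{4.1}$$
Its level is $2+\deg Q$ in rows 1–3 and $3+\deg Q$ in rows 4–8.

**List 2.** Potentiations.

| No. | Equation | $\rho$ | $Q_*$ | $\sigma$ |
|---|---|---|---|---|
| 1 | (W), $\ell=w+\alpha$ | $\log(w+\alpha)$ | $T^2-1$ | $ww_{-1}w_{-2}$ |
| 2 | (W), $\ell=w$ | $1/w$ | $T^3-1$ | $-w_{-1}w_{-2}$ |
| 3 | (W), $\ell=w+1$ | $\log\frac w{w+1}$ | $T^3-1$ | $w_{-1}w_{-2}$ |
| 4 | (Z1), $\delta=0$ | $z^2$ | $\varepsilon^2T^2+\varepsilon T+1$ | $\sigma^*=-2T^{-1}[(\varepsilon^2z_1-z+\varepsilon z_{-1})\Phi]$ |
| 5 | (Z1), $\varepsilon\ne1$ | $z^2+z$ | $T-1$ | $(\varepsilon^2T-1)\sigma^*-\Phi+\varepsilon^2\Phi_{-1}$ |
| 6 | (Z2) | $\beta\log(z-1)+\gamma\log(z+1)$ | $T-1$ | $-4[M\Phi+L_{-1}\Phi_{-1}+(\beta+\gamma)(1+T^{-1}+T^{-2})\xi^{-1}]$ |
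| 7 | (Z2) | $\log(z-1)+\omega\log(z+1)$ | $(T-1)(T-\omega)$ | $-4T^{-1}[(2z-2-4\omega)\Phi-\omega^2/\xi+\omega/\xi_{-1}]$ |
| 8 | (Z3) | $\beta z+\gamma\log z$ | $T^2+T+1$ | $\frac23\beta-T^{-1}[(\beta(z_1-z+z_{-1})+\gamma)\Phi]$ |

Here $\alpha=0,1$, $(\beta,\gamma)\ne(0,0)$, $\omega^2+\omega+1=0$, and
$$M=2\beta(z-1)-4\gamma,\qquad L=-2\gamma(z+1)-4\beta.$$

**List 3.** Reductions of (M3) of the fourth level.

$$\dot v=\frac{bv(v-1)(v_1v-b)(vv_{-1}-b)(v_2v_1-v_{-1}v_{-2})}{(v_2v_1v-b)(v_1vv_{-1}-b)(vv_{-1}v_{-2}-b)}, \tag{R1}$$
$$\dot v=\frac{v(v_1+v-1)(v+v_{-1}-1)(v_2+v_1-v_{-1}-v_{-2})}{(v_2+v_1+v-1)(v_1+v+v_{-1}-1)(v+v_{-1}+v_{-2}-1)}, \tag{R2}$$
$$\dot v=\frac{v(v-1)(v-v_1)(v-v_{-1})(v_2v_{-1}-v_1v_{-2})}{(v_2v-v_1)(v-v_1v_{-1})(vv_{-2}-v_{-1})}. \tag{R3}$$

The substitutions for (R1) and (R2) are those of (M3) with $A=\mathrm{id}$, rewritten in $v$. For (R1) take $B(x)=bx$ and $v=x_1/x$. For (R2) take $B(x)=x+1$ and $v=x_1-x$.

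For $b=1$, equation (R1) and its substitutions with $j=0,2$ are invariant under $v\to1/v$. The change $v_n\to v_n^{(-1)^n}$ turns them into (R3) with two autonomous substitutions.

**Theorem 3.** *Up to autonomous point transformations and scaling, the modifications of the INB equation of levels 4 and 5, with their substitutions, are exactly the following.*

- *Level 4: equations (R1)–(R3), and equations (4.1) with $\deg Q=2$ in rows 1–3 or $\deg Q=1$ in rows 4–8.*
- *Level 5: equation (M3) with $m=2$, and equations (4.1) with $Q=Q_*$ in rows 2, 3, 4, 7 and 8.*

*Proof.* **The identities of List 2.** Rows 1–3 are immediate. The others follow by inserting these identities into $D\rho$.

- For (Z1) with $\delta=0$: $\;z\Phi_1=\varepsilon^2(z_1\Phi_1-w_1)$ and $z\Phi_{-1}=\varepsilon z_{-1}\Phi_{-1}+w_{-2}$.
- For (Z2), with $K=(z^2-1)\rho'$: $\;(z_1+1)K=(\beta+\gamma)\xi+M_1$, $\;(z_{-1}-1)K=(\beta+\gamma)\xi_{-1}+L_{-1}$ and $M-L=2K$. In row 7, $L=-\omega M$.
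- For (Z3), with $\zeta=z/(z_1-z)$: $\;z\Phi_1=z_1\Phi_1-\zeta_1$ and $z\Phi_{-1}=z_{-1}\Phi_{-1}+\zeta_{-2}+1$.

**Autonomous forms.** Suppose that $v_n=\vartheta_n(x_n)$ relates two autonomous substitutions. Then $\vartheta_n^{-1}\vartheta_{n+1}$ is a point automorphism of the substitution in $x$. If it equals an $n$-independent map $\tau$, then $\vartheta_n=\vartheta_0\tau^n$.

An automorphism preserves isotropy algebras, and hence the lines, jets and flags that they determine. This gives the following automorphisms.

- For (W) with $\ell=w+1$, for (Z2) and for (Z3), the isotropy algebra determines the point. Only the identity occurs.
- For (W) with $\ell=w$, automorphisms rescale the $w_n$. They change $g$ only by a constant factor.
- For $1/w=z_1-z$, they are $z\to\varepsilon z+\mathrm{const}$. These produce all the forms (Z1).
- For (M3) with $A=\mathrm{id}$ and $B(x)=bx$, $b\ne1$, they preserve $x_1/x$. For $B(x)=x+1$ they preserve $x_1-x$. They are scalings and translations, respectively, and the quotients (R1), (R2) have no nontrivial automorphisms.
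- For $A=B=\mathrm{id}$, they form the Möbius group if $j=0,2$ and the affine group if $j=1$.

Every Möbius map is conjugate to an affine one. Twisting by $\tau$ replaces $(\mathrm{id},B)$ by $(\tau^{-1},\tau^{-2}B)$, so it stays within (M3).

For $A=B=\mathrm{id}$, a one-parameter group is conjugate to the translations or to the scalings. The quotient by translations is a potentiation of (Z2). The quotient by scalings is (R1) with $b=1$. For $j=0,2$ it is a space of pairs of lines or planes, and their exchange gives (R3). For $j=1$ it has no nontrivial automorphism.

Next consider a quotient of (M1) of level 4. If $\mathfrak k\subset\mathfrak n$, it is a potentiation of (W). Otherwise $\mathfrak t$ is an eigenline of $\pi$, on which no root vanishes. The normalizer of $\mathfrak k$ is then conjugate to $\mathfrak h+\mathfrak n^2$, and we have a potentiation of (Z3).

**Densities.** Step 5 gives rows 1–3. It remains to find the potentiations of (Z1)–(Z3). Put $K=\rho'$, $(z^2-1)\rho'$ and $z\rho'$, respectively. Up to a constant factor, the terms of $\sum c_nD\rho_n$ that contain both $z_1$ and $z_{-1}$ are $\Phi\Psi$, where respectively
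$$\Psi=\varepsilon^2c_1K_1+\varepsilon c_0K+c_{-1}K_{-1},$$
$$\Psi=(z-1)c_1K_1+2c_0K-(z+1)c_{-1}K_{-1},$$
$$\Psi=c_1K_1+c_0K+c_{-1}K_{-1}.$$

The denominator of $\Phi$ is a product $\eta_+\eta_-$, with $\eta_\pm$ affine in $z_{\pm1}$. Condition (P) becomes
$$\Psi=\eta_+\frac{\partial\Psi}{\partial\eta_+}+\eta_-\frac{\partial\Psi}{\partial\eta_-}.$$
So $K=rz+r'$ with constants $r,r'$, and $\Psi$ vanishes when $\eta_+=\eta_-=0$.

For (Z1) this means
$$r(c_1+\varepsilon c_0+\varepsilon^2c_{-1})=0,\qquad r'(\varepsilon^2c_1+\varepsilon c_0+c_{-1})=r\delta\varepsilon^2(c_1-c_{-1}).$$
The case $r=0$ is contained in row 2. If $r\ne0$, then $Q\mid\varepsilon^2T^2+\varepsilon T+1$, and consequently $\delta=0$. For $\varepsilon=1$, a translation of $z$ removes $r'$. For $\varepsilon\ne1$, the condition $r'\ne0$ forces $Q=T-1$. These are rows 4 and 5.

For (Z2) it means
$$r(2c_0-c_1-c_{-1})+r'(c_1-c_{-1})=0,\qquad r'(2c_0-c_1-c_{-1})-3r(c_1-c_{-1})=0.$$
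If $r'^2+3r^2\ne0$, then $c$ is constant and we get row 6. Otherwise we get row 7.

For (Z3) it means $c_1+c_0+c_{-1}=0$, which is row 8. ∎

## 5 Two examples

Row 8 with $\beta=1$, $\gamma=0$ gives the rational five-point equation
$$\dot v=\frac23-\frac{(v_2+v+v_{-2})(v_1+v+v_{-1})}{(v_2-v_{-1})(v_1-v_{-2})},$$
with the fifth-order substitution
$$u=\frac{(v_4+v_3+v_2)(v_3+v_2+v_1)}{(v_5-v_2)(v_4-v_1)(v_3-v)}.$$

Row 4 with $\varepsilon=1$ gives an irrational equation. With $z=\sqrt{v_2+v_1+v}$, it reads
$$\dot v=-\frac{2(z-z_{-1}+z_{-2})}{(z-z_{-1})(z_{-1}-z_{-2})},\qquad u=\frac1{(z_3-z_2)(z_2-z_1)(z_1-z)}.$$

Neither substitution is equivalent to the fifth-level examples of [5], which are (M1) and the Schwarzian lattice. In both cases $\mathfrak b$ acts through a solvable quotient, unlike the Schwarzian case. Over the same third-level equations, (M1) has the densities $\log z$ and $z$, whereas these examples have $z$ and $z^2$. We have not found either equation in the literature. Equation (R1) with $b=1$ is known; see [5, Section 5.2] and [14].

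## 6 Conclusion

The order of a substitution into the Bogoyavlensky lattice of order $m\ge2$ is at most $2m+1$. The two highest levels are described by Theorem 2, and for $m\ge4$ they come from the four families (M0)–(M3) alone.

Theorem 3, together with the lists of levels 1–3 in [5], gives all modifications of the INB equation. For $m\ge3$ our classification is up to $n$-dependent point transformations, and the levels below $2m$ are not treated.
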